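\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb}

\begin{document}

\begin{frontmatter}

\title{Pion decay allows a one-dimensional, but not a three-dimensional, $q$-Gaussian for the IceCube astrophysical neutrinos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The IceCube energy distributions were recently fitted with three-dimensional $q$-Gaussians, and the index $q\simeq1.6$ was attributed to long-ranged correlations of unknown origin. We show that those fits describe event counts, backgrounds included, and that $q\simeq1.6$ follows at leading order from the flux slope and the neutrino cross section. We then determine which spectra $E^{d-1}e_q^{-(\beta E)^\delta}$, with $d\ge1$, the pion decay chain can produce. It is necessary that $d=1$ and $\delta\le2$. Conversely, every such spectrum with tail index at most 3 is produced, to within 10\% at all energies, by an explicit pion spectrum. The extreme case is the one-dimensional $q$-Gaussian. With three parameters, it stays within 5\% of the band between IceCube's two four-parameter best fits from 5 TeV to 10 PeV. The flux gives $q_{energy}\simeq1.21$, the cosmic-ray value, rather than $1.3$, and it requires no correlations.
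\end{abstract}

\end{frontmatter}

\section{Introduction}

The IceCube Collaboration has found that the astrophysical neutrino spectrum bends near 30 TeV \cite{PRL,PRD}. Both of its analyses, the Combined Fit (CF) and the Medium Energy Starting Events (MESE), prefer a broken power law (BPL) to a log-parabola (LP). These two forms are empirical. Tsallis and Tirnakli \cite{TT} proposed instead a form rooted in nonadditive entropy,
\begin{equation}
N(E)=A\,E^2\,e_q^{-(\beta E)^2},\qquad e_q^{-y}\equiv[1+(q-1)y]^{-1/(q-1)} .
\label{TTform}
\end{equation}
They found $q\simeq1.6$, inferred correlations of longer range than those of cosmic rays, and left the mechanism open. This Letter explains that value of $q$ and determines which $q$-statistical laws the astrophysical flux itself can obey.

Distributions of this kind optimize the entropy $S_q$ \cite{Tsallis88}. They describe cosmic rays \cite{TAB,Beck04} and have been applied to resonance decay in nuclear collisions \cite{Urmossy}. They also arise as mixtures of ordinary distributions with a fluctuating scale \cite{WW,BC}. On the astrophysical side, the bend has been attributed to the threshold for pion photoproduction \cite{WFB,KZ,Barger}, and its rounding by the decays has been computed for particular photon targets \cite{Barger}. The decay distributions are well known \cite{KAB,LLM}, as is the flat neutrino spectrum that they produce below threshold \cite{Stecker,MGA}.

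What we add is a uniform bound on the decay chain, valid for a whole class of pion spectra, together with the resulting classification of $q$-statistical laws and a sharp inequality that tests them. Every number below is either published or evaluated from a displayed formula.

\begin{table}[htbp]
\centering
\small
\caption{The fits of \cite{TT} against IceCube's event totals above 1 TeV \cite{PRL} and against Eq.~(\ref{qcount}). The logarithmic bin width is $h$. Errors in the last column come from $\gamma$ only.}
\label{tab}
\begin{tabular}{|l|c|c|c|c|c|}
\hline
 & $h$ & Eq.~(\ref{sum}) & Events & $q$ in \cite{TT} & Eq.~(\ref{qcount})\\
\hline
CF tracks & 0.230 & $2.1\times10^5$ & 231486 & $1.543\pm0.003$ & 1.51--1.62\\
CF cascades & 0.460 & $1.0\times10^4$ & 10569 & $1.610\pm0.007$ & $1.617\pm0.013$\\
MESE tracks & 0.708 & $3.8\times10^3$ & 4908 & $1.629\pm0.027$ & $1.599\pm0.018$\\
MESE cascades & 0.419 & $4.9\times10^3$ & 4949 & $1.619\pm0.006$ & $1.599\pm0.018$\\
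\hline
\end{tabular}
\end{table}

\section{The IceCube flux and the decay-kinematics approach}

\paragraph{The origin of $q\simeq1.6$}
The data fitted in \cite{TT} are those of Fig.~1 of \cite{PRL}. According to its caption, that figure shows events against reconstructed energy, and its curves are the astrophysical signal, the atmospheric background and their sum. The fitted parameters confirm this reading. For bins of logarithmic width $h$, Eq.~(\ref{TTform}) summed above $E_1$ is approximately
\begin{equation}
\frac1h\int_{E_1}^\infty N\,\frac{dE}{E}
=\frac{A\,[1+(q-1)\beta^2E_1^2]^{-\frac{2-q}{q-1}}}{2(2-q)\beta^2h}.
\label{sum}
\end{equation}
We insert the parameters of \cite{TT} with $\beta$ in GeV$^{-1}$, the binning of Table II of \cite{PRL}, and $E_1=1$ TeV. Table~\ref{tab} shows that the raw event totals are recovered. The agreement is within 9\% except for the MESE tracks, where $A=0.05\pm0.56$ is undetermined. The maxima of the fits, at $E=1/(\beta\sqrt{2-q})$, lie between 0.6 and 2 TeV, near the selection thresholds.

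The tail of such a histogram can be computed. For a flux $\Phi\propto E^{-\gamma}$ and an effective area $\propto E^\lambda$, the rate per unit $\ln E$ behaves as $R(E)\sim CE^{-\kappa}$, with $\kappa=\gamma-1-\lambda$. Let the reconstructed energy be $\mathcal E=YE$, with $Y$ independent of $E$, so that $N(\mathcal E)\propto\langle R(\mathcal E/Y)\rangle$. If $E^\kappa R$ is bounded and $\langle Y^\kappa\rangle$ is finite, dominated convergence gives $\mathcal E^\kappa\langle R(\mathcal E/Y)\rangle\to C\langle Y^\kappa\rangle$. This is a form of Breiman's lemma \cite{Breiman}: the resolution does not change the exponent. Equating $\kappa$ with the tail exponent $2/(q-1)-2$ of Eq.~(\ref{TTform}), we obtain
\begin{equation}
q=1+\frac{2}{\gamma+1-\lambda}.
\label{qcount}
\end{equation}

The cross section grows about tenfold between 100 TeV and 10 PeV \cite{CSMS}, so $\lambda\simeq0.5$ at leading order. The measured high-energy indices are $\gamma=2.74\pm0.07$ (CF) and $2.84\pm0.10$ (MESE) \cite{PRL}. These give $q=1.62$ and $1.60$, with nothing adjusted. The CF tracks are mostly atmospheric. For that component $\gamma\simeq3.7$ and, between 1 and 100 TeV, $\lambda\simeq0.8$, giving $q\simeq1.51$. Their fitted index should therefore be the lowest of the four, and it is.

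This is an estimate, since the fits also cover the background-dominated bins and $\lambda$ is affected by absorption and efficiencies. A change of $0.1$ in $\lambda$ moves $q$ by $0.02$.

\paragraph{The decay kernel}
We turn to the flux itself. We sum over flavors, so that oscillations drop out, and over directions. We treat ultrarelativistic decays at tree level and neglect the electron mass. Unless stated otherwise, the muons decay without losing energy. Let
\[
r=m_\mu^2/m_\pi^2=0.573088,\qquad \rho=1-r,
\]
and let $um_\pi/2$ be a neutrino energy in the pion rest frame. The neutrino from $\pi\to\mu\nu$ has $u=\rho$.

The muon is fully polarized. In its rest frame, let $\xi m_\mu/2$ be the neutrino energy and $c$ the cosine of the angle to the muon's direction of flight. The standard distributions \cite{LLM,Geer}, with respect to $d\xi\,dc/2$, are $12\xi^2(1-\xi)(1+c)$ for the electron flavor and $2\xi^2[3-2\xi+(1-2\xi)c]$ for the muon flavor. Their sum is $\xi^2[16(1-\xi)(1+c)+2(1-c)]$.

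Now $u=\xi y$, where $y=(1+r+\rho c)/2$ is uniform on $[r,1]$. Integrating over $y$ gives the distribution $w(du)=[\delta(u-\rho)+w_\mu(u)]\,du$, with
\begin{equation}
w_\mu(u)=
\begin{cases}
\dfrac{2(1+8r)}{r^2}\,u^2-\dfrac{16(1+2r)}{3r^2}\,u^3, & 0\le u\le r,\\[3mm]
\dfrac{2(1-u)^2}{\rho^2}\Big[1-\dfrac{8r}{3}+8\Big(1-\dfrac{2r}{3}\Big)u\Big], & r\le u\le1 .
\end{cases}
\end{equation}
As a check, $w_\mu$ is continuous and integrates to 2.

The pion has no spin, so a pion of energy $E'$ gives a neutrino energy uniform on $(0,uE')$. Let $Q\ge0$ be the spectrum of decaying pions, summed over sources. Redshifts and Doppler factors only rescale energies, so we absorb them into $Q$. Then
\begin{equation}
\Phi(E)=\int_0^1Q(E/t)\,K(t)\,\frac{dt}{t},\qquad K(t)=\int_t^1\frac{w(du)}{u}.
\label{flux}
\end{equation}
Write $K=K_0k$, where $K_0=K(0)=[13\rho+(16r-6)\ln r]/(3\rho^2)=6.9233$. For $t\le r$,
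\begin{equation}
k(t)=1-c_2t^2+c_3t^3-j\,\theta(t-\rho),
\label{k}
\end{equation}
where $\theta$ is the step function and
\[
c_2=\frac{1+8r}{r^2K_0}=2.4561,\quad c_3=\frac{16(1+2r)}{9r^2K_0}=1.6780,\quad j=\frac1{\rho K_0}=0.33834 .
\]

\paragraph{Forbidden spectra}
Consider the family
\begin{equation}
F(E)=A\,E^{d-1}e_q^{-(\beta E)^\delta},\qquad d\ge1,\quad \delta>0,\quad q>1,
\label{family}
\end{equation}
which includes the generalizations mentioned in \cite{TT}.

\medskip\noindent\textbf{Result 1.} \emph{If $F$ has the form (\ref{flux}) for some $Q\ge0$, then $d=1$ and $\delta\le2$.}
\medskip

Indeed, $\Phi(E)=\int Q(E')K(E/E')\,dE'/E'$ is nonincreasing because $K$ is. For $d>1$ the function $F$ rises from zero, so it is excluded. This classical monotonicity \cite{Stecker} holds for any decay that is isotropic in the parent's rest frame. It rules out Eq.~(\ref{TTform}) as a flux, whether $N$ is counted per unit energy ($d=3$) or per logarithmic interval ($d=2$).

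For $d=1$, $\Phi(0)$ is finite. Since $1-k\ge0$ and $[1-k(t)]/t^2\to c_2$ as $t\to0$, Fatou's lemma gives
\begin{equation}
\liminf_{E\to0}\frac{\Phi(0)-\Phi(E)}{E^2}\ge K_0c_2\int_0^\infty \frac{Q(E')}{E'^3}\,dE'>0 .
\end{equation}
For $F$ this ratio behaves as $E^{\delta-2}$. Hence $\delta\le2$, which completes the proof.

The limiting value $\delta=2$ is the one that a threshold produces. If $Q$ vanishes below $E_{th}$, Eq.~(\ref{k}) gives, exactly for $E<\rho E_{th}$,
\begin{equation}
\Phi(E)=K_0\,(m_1-c_2m_3E^2+c_3m_4E^3),\qquad m_n=\int Q(E')\,\frac{dE'}{E'^n}.
\end{equation}
If also $E^\gamma Q$ is bounded and tends to a positive constant, Eq.~(\ref{flux}) shows that $E^\gamma\Phi$ does too. A Gaussian core and a power-law tail are the two limits of the $d=1$ $q$-Gaussian. The core comes from the three-body phase space of muon decay, and the tail is inherited from the pions.

\paragraph{A uniform bound on the decay chain}
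To control all energies at once, we compare $k$ with its osculating parabola,
\begin{equation}
k_0(t)=\max\{0,\,1-t^2/t_0^2\},\qquad t_0=c_2^{-1/2}=0.63808 .
\end{equation}
Let $\Phi_0$ be given by Eq.~(\ref{flux}) with $k_0$ in place of $k$.

\medskip\noindent\textbf{Result 2.} \emph{For every pion spectrum such that $E^3Q(E)$ is nondecreasing,}
\begin{equation}
0.91\,\Phi_0(E)\le\Phi(E)\le1.10\,\Phi_0(E)\qquad\text{for all }E .
\label{bound}
\end{equation}

The hypothesis says that the pion spectrum nowhere falls faster than $E^{-3}$. It covers any threshold shape, any distribution of redshifts and any mixture of sources obeying it.

To prove Eq.~(\ref{bound}), define
\[
M(X)=\int_0^Xt^2k\,dt,\qquad M_0(X)=\int_0^Xt^2k_0\,dt,\qquad \Delta=M-M_0 .
\]
By hypothesis, $Q(E/t)/t^3$ is nonincreasing in $t$. The set where it exceeds a level $\ell$ is therefore an interval $(0,X_\ell)$, and
\[
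\Phi=K_0\int_0^\infty M(X_\ell)\,d\ell,\qquad \Phi_0=K_0\int_0^\infty M_0(X_\ell)\,d\ell .
\]
It thus suffices to show that $-0.09M_0\le\Delta\le0.10M_0$ on $[0,1]$. We use
\begin{align*}
M_0(X)&=X^3/3-c_2X^5/5 &&(X\le t_0),\\
\Delta(X)&=c_3X^6/6-j\max\{0,X^3-\rho^3\}/3 &&(X\le r),\\
M(1)&=\frac{\int u^2\,w(du)}{3K_0}=\frac{\rho^2+(15+14r+13r^2)/45}{3K_0}.
\end{align*}
These formulas give
\begin{align*}
M_0(\rho)&=0.018970, & M_0(r)&=0.032374, & M_0(t_0)&=0.034639,\\
\Delta(\rho)&=0.001693, & \Delta(r)&=-0.002545, & M(1)&=0.037976 .
\end{align*}

(a) On $[0,\rho]$, the ratio $\Delta/M_0=(c_3X^3/2)/(1-3c_2X^2/5)$ increases from $0$ to less than $0.09$.

(b) On $(\rho,r]$, the function $k-0.9k_0=0.1(1-c_2t^2)+c_3t^3-j$ is convex. Its end values are $-0.153$ and $-0.003$, so it is negative. Hence both $\Delta-0.10M_0$ and $\Delta+0.09M_0$ decrease. The first starts negative, and the second ends at $0.00037>0$.

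(c) For the lower bound on $[r,1]$, note that $w_\mu$ decreases there. Its logarithmic derivative is decreasing and equals $-2.5$ at $r$. On $[r,t_0]$ we therefore have
\[
(k-k_0)'=2c_2t-\frac{w_\mu(t)}{K_0t}\ge2c_2r-\frac{w_\mu(r)}{K_0r}=3c_3r^2>1.65 .
\]
Also $(k-k_0)(r)>-0.0226$, and $k-k_0\ge0$ beyond $t_0$. So $\Delta$ can fall below $\Delta(r)$ by at most $t_0^2(0.0226)^2/(2\times1.65)<0.0001$. This is less than the margin left in (b).

(d) For the upper bound on $[r,t_0]$, we use $k\le k(r)<0.171$. This gives
\[
\Delta\le\Delta(r)+0.171\,(t_0^3-r^3)/3<0.0016<0.10M_0(r).
\]
On $[t_0,1]$, $M_0$ is constant and $M\le M(1)<1.097M_0(t_0)$. This proves Eq.~(\ref{bound}).

\paragraph{Allowed spectra}
The parabolic kernel can be inverted locally. With $z=E^2$,
\[
\Phi_0=\frac{K_0}{2}\int_z^\infty(\zeta-z)\,Q(\sqrt\zeta/t_0)\,\frac{d\zeta}{\zeta^2}.
\]
Differentiating twice and writing $D=d/d\ln E$, we find
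\begin{equation}
Q(E/t_0)=\frac{2}{K_0}\,z^2\,\frac{d^2\Phi_0}{dz^2}=\frac{D(D-2)\Phi_0}{2K_0}.
\label{inverse}
\end{equation}
Every flux covered by Result 2 is thus within 10\% of a convex function of $E^2$.

For $d=1$, Eq.~(\ref{family}) reads $F=A(1+x^\delta)^{-\gamma/\delta}$, with $x=(q-1)^{1/\delta}\beta E\equiv E/E_0$ and $\gamma=\delta/(q-1)$.

\medskip\noindent\textbf{Result 3.} \emph{Let $d=1$, $\delta\le2$ and $\gamma\le3$. Define $Q$ by Eq.~(\ref{inverse}) with $\Phi_0=F$. Then $Q\ge0$, and its neutrino flux satisfies $0.91F\le\Phi\le1.10F$ at all energies.}
\medskip

Since $\delta\le2$, $F$ is a convex decreasing function of the concave function $z^{\delta/2}$. It is therefore convex in $z$, and $Q\ge0$. As $F\to0$ at infinity, integrating twice shows that the parabolic transform of this $Q$ is $F$. Next,
\[
(D+\gamma)F=A\gamma\,(1+x^\delta)^{-\gamma/\delta-1}
\]
is convex in $z$ for the same reason. Because $D+\gamma$ commutes with $D(D-2)$, it follows that $(D+\gamma)Q\ge0$. So $E^\gamma Q$, and hence $E^3Q$, is nondecreasing, and Result 2 applies. This completes the proof.

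For the $q$-Gaussian, $\delta=2$, the pion spectrum is
\begin{equation}
Q(E)\propto E^{-\gamma}\,\eta(E),\qquad \eta(E)=\left[1+\Big(\frac{E_0}{t_0E}\Big)^2\right]^{-\gamma/2-2}.
\label{parent}
\end{equation}
This is a power law, such as Fermi acceleration gives to protons \cite{Bell}, times an efficiency that rises from 0 to 1, as at a production threshold.

No correlations are needed to realize it. Draw a threshold $E_{th}$ with weight $E_{th}^{1-\gamma}d\eta(E_{th})$, and an independent exponential variable $T$ of rate $\gamma-1>0$. Then $E=E_{th}e^T$ has density proportional to $E^{-\gamma}\eta(E)$. If such pions are emitted as a Poisson process, neutrinos from different pions are independent. The index $q$ therefore does not measure the range of space-time correlations.

\paragraph{A sharp test of $q$-Gaussian sources}
Although forbidden for the neutrinos, Eq.~(\ref{TTform}) is allowed for the pions. Take $Q=AE^2e_{q_\pi}^{-(\beta E)^2}$, with $1<q_\pi<2$. Integrating Eq.~(\ref{flux}) gives exactly
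\begin{equation}
\Phi(E)=\frac{A}{2(2-q_\pi)\beta^2}\int\frac{w(du)}{u}\left[1+(q_\pi-1)\frac{\beta^2E^2}{u^2}\right]^{-\gamma/2},
\label{mix}
\end{equation}
with $\gamma=2/(q_\pi-1)-2$. If the muons cool before decaying, only $u=\rho$ remains. The flux is then exactly a $d=1$ $q$-Gaussian with $q=1/(2-q_\pi)$, which is the known rule for marginals of $q$-Gaussians \cite{MT}.

Now superpose any number of sources with the same $q_\pi$ but arbitrary $\beta$, redshift, Doppler factor and rest-frame distribution $w$.

\medskip\noindent\textbf{Result 4.} \emph{The local index $g=-d\ln\Phi/d\ln E$ of any such superposition obeys}
\begin{equation}
\frac{dg}{d\ln E}\le2g\Big(1-\frac g\gamma\Big),
\label{curv}
\end{equation}
\emph{with equality only for a single $d=1$ $q$-Gaussian.}
\medskip

By Eq.~(\ref{mix}), $\Phi=\int\mu(d\tau)(\tau+E^2)^{-\gamma/2}$ for a positive measure $\mu$. Put $p=E^2/(\tau+E^2)$, and average with the weight $\mu(d\tau)(\tau+E^2)^{-\gamma/2}/\Phi$. Then $g=\gamma\langle p\rangle$, and
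\[
Dg=2\gamma\langle p(1-p)\rangle-\gamma^2\,{\rm Var}\,p=2g(1-g/\gamma)-\gamma(\gamma+2)\,{\rm Var}\,p .
\]
The variance vanishes only if $\tau$ takes a single value, which proves the result.

At the peak of $E^2\Phi$, where $g=2$, the limit is $1.14$ for $\gamma=2.8$. A break resolved to be sharper than this would exclude the whole class of sources.

\paragraph{Comparison with the measured flux}
The BPL best fits \cite{PRL} have
\[
\big(\phi_0,\gamma_1,\gamma_2,\log_{10}(E_{break}/{\rm GeV})\big)=
\begin{cases}
(1.77,\,1.31,\,2.74,\,4.39) & \text{CF},\\
(2.28,\,1.72,\,2.84,\,4.52) & \text{MESE},
\end{cases}
\]
where $\phi_0$ is $E^2\Phi$ at 100 TeV in units of $10^{-8}$ GeV\,cm$^{-2}$s$^{-1}$sr$^{-1}$. The two curves differ by a factor of 2 at 5 TeV and cross at 1.26 PeV. In the same units, consider the $d=1$ $q$-Gaussian
\begin{equation}
E^2\Phi=2.1\Big(\frac{E}{100\,{\rm TeV}}\Big)^{-0.8}\left[1+\Big(\frac{12\,{\rm TeV}}{E}\Big)^2\right]^{-1.4},
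\label{fit}
\end{equation}
which has $\gamma=2.8$ and $q=12/7$.

Between 5 TeV and 10 PeV it never leaves the band between the two best fits by more than 5\%. To see this, note that the logarithm of its ratio to any power law is concave in $\ln E$. Its ratio to the lower edge is therefore smallest at a node of that edge. The values at 5 TeV, 24.5 TeV, 1.26 PeV and 10 PeV are $0.952$, $0.956$, $1.02$ and $1.11$. Its ratio to the upper edge has maximum $1.04$ below the MESE break, reached at 15 TeV where $g=1.72$. Above that break it is at most $1.02$.

No LP, which also has three parameters, comes as close. For any LP, the third divided difference of $\ln(E^2\Phi)$ in $\ln E$ vanishes. At 5, 24.5, 400 and $10^4$ TeV its weights, normalized to unit absolute sum, are $(-0.213,\,0.423,\,-0.287,\,0.077)$. Inserting alternately the upper and lower edges, $(3.40,\,5.00,\,0.712,\,0.0476)$, gives $0.28$. Every LP therefore leaves the band by a factor of at least $e^{0.28}>1.3$ somewhere.

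The band is not a confidence region. This comparison shows compatibility with the published fits and does not replace a likelihood analysis.

\section{Conclusions}

The value $q\simeq1.6$ belongs to the event counts, where it combines the flux slope with the growth of the cross section. For the astrophysical flux, pion decay excludes the three-dimensional $q$-Gaussian. Among the laws (\ref{family}) it leaves only $d=1$ and $\delta\le2$, and for $\gamma\le3$ it realizes all of these to within 10\%. The one-dimensional $q$-Gaussian is the sharpest of them, and it follows the IceCube best fits with one parameter fewer than the BPL.

The comparison with other systems changes accordingly. In the three-dimensional convention used for cosmic rays, $E^2e_{q_{energy}}^{-\beta E}$, a tail $E^{-\gamma}$ means $q_{energy}=1+1/(\gamma+2)$. The measured flux gives $1.211\pm0.003$ (CF) and $1.207\pm0.004$ (MESE), to be compared with $1.215$ for cosmic rays \cite{Beck04}. The excess of the neutrino index over the cosmic-ray index reported in \cite{TT} disappears.

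Three limitations remain. Result 3 is accurate to 10\% and does not assert exact realizability. Kinematics fixes the core and transmits the tail, but the efficiency $\eta$ that joins them depends on the sources, and we have not derived it from a photon field. Finally, we have not fitted Eq.~(\ref{fit}) to the events. Such a fit, together with a test of Eq.~(\ref{curv}), would decide whether $q$-Gaussian statistics holds at the sources.

\end{document}
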